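\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
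\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{On Rees algebras of ideals of quadrics with linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of quadrics in a polynomial ring $S$ of characteristic zero, defining a locally complete intersection projective scheme.
We prove that if the resolution of $I$ is linear for $\max(1,\dim S/I)$ steps, then all high powers of $I$ have linear resolutions, and their Rees algebras and special fiber rings are Koszul.
These algebras are also Cohen-Macaulay if the scheme is smooth, or has pure codimension greater than $\dim S/I$.
The number of steps is optimal in every dimension.
The main new tool is a resolution of the conormal bundle of the blowup, whose nonlinear part is controlled by centralizers in the homotopy Lie algebra of $S/I$.
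\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal generated by forms of one degree in a polynomial ring $S$.
Two basic questions about the Rees algebra $\mcR(I)=\bigoplus_{k\geq 0}I^k$ and the special fiber ring $\mcF(I)$ are whether they are Cohen-Macaulay and whether they are Koszul.
Ramkumar and Sammartano \cite{RS}, completing the work of \cite{CHV,LinShen,Sammartano}, established both properties for the ideal of minors of a linear matrix with two rows and expected codimension.

For most projective varieties the literal analogue of their theorem is false.
By a result of Blum \cite{Blum}, if $\mcR(I)$ is Koszul then every power of $I$, including $I$ itself, has a linear resolution.
What is common in geometry is a resolution that is linear only for the first few steps, as in the Green--Lazarsfeld property $N_p$.
For such ideals one has to pass to a power, and the first problem is to decide whether any power has a linear resolution.

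In this paper we determine how many linear steps are needed, for ideals of quadrics.
We say that $I$ is \emph{lci} if the projective scheme $X$ that it defines is a local complete intersection.
The scheme $X$ may be empty, reducible or non-reduced, and $I$ need not be saturated.
We count steps so that ``linear for one step'' means ``linearly presented'', and we write $\ell(I)=\dim\mcF(I)$.
Our main result is the following.

\begin{thm}\label{TheoremMain}
Let $I\subseteq S$ be a nonzero lci ideal generated by quadrics, over a field of characteristic zero.
Assume that the resolution of $I$ is linear for $\max(1,\dim S/I)$ steps. Then, for all $k\gg0$:
\begin{enumerate}
\item $I^k$ has a linear resolution;
\item $\mcR(I^k)$ and $\mcF(I^k)$ are Koszul;
\item if $X$ is smooth, then $\mcR(I^k)$ and $\mcF(I^k)$ have rational singularities, so they are normal and Cohen-Macaulay;
\item if $X$ has pure codimension $h$ and $\ell(I)\leq 2h-1$, then $\mcR(I^k)$ and $\mcF(I^k)$ are Cohen-Macaulay.
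\end{enumerate}
The number of steps cannot be lowered: for every $d\geq1$ there is an ideal of quadrics with $\dim S/I=d$ and $X$ smooth that is linear for $d-1$ steps and has no power with a linear resolution.
\end{thm}

The inequality in (4) is automatic when $h>\dim S/I$.
The theorem applies to every smooth $n$-dimensional variety with property $N_{n+2}$.
If the variety contains no lines or conics, then $N_2$ suffices, see Corollary \ref{CorollaryVarieties}.
When the whole resolution is linear, our methods also reach the first power.

\begin{thm}\label{TheoremLinear}
Let $I\subseteq S$ be a nonzero lci ideal generated by quadrics, over a field of characteristic zero.
If $S/I$ is Koszul, then $\reg I^k\leq 2k+\reg I-2$ for all $k\geq1$.
If $I$ has a linear resolution, then statements (1), (3) and (4) of Theorem \ref{TheoremMain} hold for all $k\geq1$.
\end{thm}

These theorems extend several earlier results.
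The case $\dim S/I=0$ of Theorem \ref{TheoremMain} (1) is due to Eisenbud, Huneke and Ulrich \cite[Theorem 1.2]{EHU}, who allow generators of any degree; the effective form that they conjectured was recently proved by Yang \cite{Yang}.
In positive dimension, powers are known to have linear resolutions for ideals of maximal minors under suitable height conditions \cite{BCV}, and eventually for the $2\times2$ minors of a generic matrix \cite{Raicu} and for linearly presented edge ideals \cite{HaNP}.
The last result is the Nevo--Peeva conjecture; its ideals are rarely lci, and it is independent of ours.
Vermeire \cite{Vermeire1,Vermeire2} studied blowups and powers of ideal sheaves of smooth varieties with linear syzygies, especially curves.
The bound in Theorem \ref{TheoremLinear} is the analogue of the one proposed for edge ideals in \cite{BBH}, and the second part of that theorem contains the Cohen-Macaulay statement of \cite{RS} in characteristic zero, see Remark \ref{RemarkDeterminantal}.
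We do not obtain an effective bound for $k$ in Theorem \ref{TheoremMain}, nor do we extend the Koszul statement of \cite{RS} for $k=1$.

The proof takes place on the blowup $\Gamma$ of projective space along $X$, viewed as the graph of the rational map defined by $I$.
The fibers of this map govern the regularity of high powers \cite{Chardin,EisenbudHarris,Ha}, and linear presentation forces them to be linear spaces \cite{HKS,Vermeire1}.
This is not enough: we need the conormal bundle of $\Gamma$ to be $1$-regular on every fiber (Theorem \ref{TheoremCriterion}).
To prove this, we build a resolution of the conormal bundle from the minimal model of $S/I$ (Section \ref{SectionConormal}).
It has two strands.
A point $\lambda$ of the image of the map is an element of degree two in the homotopy Lie algebra, and the component of the differential between the strands is dual to the bracket with $\lambda$.
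Linear syzygies make the Lie algebra free in low degrees, so the centralizer of $\lambda$ is as small as possible and the unwanted strand cancels.
The Koszul and Cohen-Macaulay properties then follow by Veronese and duality arguments in the spirit of \cite{CHTV,Hyry}.

\section{Preliminaries}\label{SectionPreliminaries}

All the properties in our main theorems can be checked after extending the field.
Thus, we work over an algebraically closed field $\kk$ of characteristic zero.
Let $S=\kk[x_0,\ldots,x_N]$ with $N\geq 1$, let $\mm=(x_0,\ldots,x_N)$, and let $\PP^N=\Proj S$.
Throughout, $I\subseteq S$ is a nonzero ideal minimally generated by forms $q_0,\ldots,q_m$ of the same degree $e\geq 2$.
We denote its sheaf by $\mcI$, and we set $A=S/I$ and $X=\Proj A$.
We assume $e=2$ only where this is stated.

\subsection{Linear resolutions and Koszul algebras}

\begin{definition}
The ideal $I$ is {\bf linear for $p$ steps} if $\Tor_i^S(I,\kk)$ is concentrated in degree $e+i$ for all $i\leq p$.
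It is {\bf lci} if $\mcI$ is generated by a regular sequence at each point of $X$.
\end{definition}

A coherent sheaf $\mathcal{G}$ on a projective space is {\bf $r$-regular} if $H^i(\mathcal{G}(r-i))=0$ for all $i\geq1$.
In this case, $H^i(\mathcal{G}(l))=0$ for $i\geq 1$ and $l\geq r-i$, and the module $\bigoplus_{l\geq r}H^0(\mathcal{G}(l))$ is generated in degree $r$ and has a linear resolution.
If $\mathcal{G}$ is a $1$-regular vector bundle, then $\bigwedge^j\mathcal{G}$ is $j$-regular.
See \cite[Section 1.8]{Lazarsfeld} for these facts.

A standard graded algebra is {\bf Koszul} if $\kk$ has a linear resolution over it.
Veronese subrings of polynomial rings, and polynomial rings over them, are Koszul.
We use two further results, see \cite{ABH,CDR}.

\begin{lemma}\label{LemmaKoszulFacts}
\begin{enumerate}
\item Let $P$ be a polynomial ring and $0\leq b<a$. The module $\bigoplus_{i\geq0}P_{ia+b}$ has a linear resolution over the Veronese ring $P^{(a)}$.
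\item Let $R'$ be a graded quotient of a Koszul algebra $R$. If $\Tor^R_i(R',\kk)$ vanishes in degrees greater than $i+1$ for all $i$, then $R'$ is Koszul.
\end{enumerate}
\end{lemma}

\subsection{Blowup algebras}\label{SubsectionBlowup}
The {\bf Rees algebra} $\mcR(I)$ is a standard bigraded quotient of $S[T_0,\ldots,T_m]$, with $\mcR(I)_{(l,k)}=(I^k)_{ek+l}$.
The {\bf special fiber ring} $\mcF(I)$ is its subring in bidegrees $(0,*)$.
The Rees algebra defines the blowup $\Gamma\subseteq\PP^N\times\PP^m$ of $\PP^N$ along $X$, an integral scheme of dimension $N$.
Let
$$
\rho:\Gamma\to\PP^N\qquad\text{and}\qquad\pi:\Gamma\to\PP^m
$$
be the projections. The image of $\pi$ is $Z=\Proj\mcF(I)$.
If $H$ is the pullback of a hyperplane of $\PP^N$ and $E$ is the exceptional divisor, then $\mcO_\Gamma(l,k)=\mcO_\Gamma((l+ek)H-kE)$.

Assume that $I$ is lci. We need the standard properties of the blowup of a regular sequence, see \cite[Expos\'e VII]{SGA6}.
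\begin{enumerate}
\item[(B1)] We have $\Sym(\mcI)=\bigoplus_k\mcI^k$. Hence, $\Gamma$ is cut out by the forms $\sum a_iT_i$, where $\sum a_iq_i=0$ runs through a generating set of syzygies.
\item[(B2)] Over an open set where $\mcI$ is generated by a regular sequence $f_0,\ldots,f_c$, the chart of $\Gamma$ on which $f_0$ generates $\mcI\mcO_\Gamma$ is $\Spec\mcO[u_1,\ldots,u_c]/(f_i-u_if_0)$. Hence, $\Gamma$ is a local complete intersection, and its {\bf conormal bundle} $\mcN$ in $\PP^N\times\PP^m$ is locally free of rank $m$.
\item[(B3)] We have $\mathbf{R}\rho_*\mcO_\Gamma(-kE)=\mcI^k$ for $k\geq0$.
\item[(B4)] If $X$ has pure codimension $c+1$, then $\mathbf{R}\rho_*\mcO_\Gamma(sE)=\mcO_{\PP^N}$ for $0\leq s\leq c$, and
$\omega_\Gamma=\rho^*\omega_{\PP^N}\otimes\mcO_\Gamma(cE)=\mcO_\Gamma(ec-N-1,-c)$.
\end{enumerate}
We regard the empty scheme as having pure codimension $N+1$; then (B4) holds with $E=0$.

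\subsection{Minimal models}\label{SubsectionModels}
The {\bf minimal model} of $A$ is a free graded-commutative DG algebra $S[Y]$ resolving $A$, such that the differential of $\kk[Y]=\kk\otimes_SS[Y]$ maps the variables into $(Y)^2$.
Here $Y=\bigsqcup_{j\geq1}Y_j$, where $Y_j$ is a finite set of variables of homological degree $j$.
Each variable also has an internal degree, and the differential $\partial$ preserves internal degrees.
We may take $Y_1=\{y_0,\ldots,y_m\}$ with $\partial y_i=q_i$.
The homology of $\kk[Y]$ is $\Tor^S(A,\kk)$.
We use the following facts.
\begin{enumerate}
\item[(M1)] The number of variables in $Y_j$ of internal degree $w$ is a graded deviation of $A$, and is at most $\dim_\kk\Tor^A_{j+1}(\kk,\kk)_w$. In particular, all variables in $Y_j$ have internal degree at least $j+1$. See \cite[Section 7]{Avramov}, and \cite{ACI} for the graded setting.
\item[(M2)] Let $\Omega$ be the DG module of differentials of $S[Y]$ over $S$. It is free over $S[Y]$ on the symbols $dy$, and $d$ commutes with $\partial$ up to sign. We shift $\Omega$ so that $dY_{j+1}$ lies in homological degree $j$. In characteristic zero, the complex of free $A$-modules $\bfL=A\otimes_{S[Y]}\Omega$ is a shift of the cotangent complex of $S\to A$ \cite[Section 9]{Quillen}. We have $H_0(\bfL)=I/I^2$, where $dy_i$ corresponds to $q_i$. If $I$ is lci, then the sheafification of $\bfL$ is a resolution of the locally free $\mcO_X$-module $\mcI/\mcI^2$.
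\end{enumerate}

\section{Fibers of the blowup and powers of the ideal}\label{SectionFibers}

In this section, we reduce the linearity of high powers to a property of the fibers of $\pi$.
We assume that $I$ is lci and linearly presented.

\begin{notation}\label{NotationChart}
Fix a closed point $z\in Z$. After a linear change of the generators of $I$, we may assume that $z=[1:0:\cdots:0]$.
Let $t_i=T_i/T_0$ and $B=\kk[t_1,\ldots,t_m]$.
Then $U=\pi^{-1}(\Spec B)$ is equal to $\Proj C$, where
$$
C=S[q_1/q_0,\ldots,q_m/q_0]
$$
and $t_i=q_i/q_0$ has degree $0$. On $U$ we trivialize $\mcO(0,1)$ by $T_0$, and we write $\mcO(l)$ for $\mcO(l,0)$.
We denote the scheme-theoretic fiber $\pi^{-1}(z)\subseteq\PP^N$ by $\Lambda$, and its dimension by $f$.
\end{notation}

\begin{lemma}\label{LemmaFibers}
The scheme $\Lambda$ is a linear space, and $\Lambda\cap X$ is cut out on $\Lambda$ by $q_0$. In particular, $f\leq\dim A$.
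\end{lemma}
\begin{proof}
By (B1), $\Lambda$ is cut out by the coefficients $a_0$ of the linear syzygies $\sum a_iq_i=0$.
For $i\geq1$, the form $q_i=t_iq_0$ vanishes on $\Lambda$. Thus, $\dim X\geq f-1$.
\end{proof}

\begin{thm}\label{TheoremCriterion}
Let $I$ be a linearly presented lci ideal.
If $\mcN|_\Lambda$ is $1$-regular for every closed fiber $\Lambda$ of $\pi$, then $I^k$ has a linear resolution for all $k\gg0$.
\end{thm}

\begin{proof}
We use Notation \ref{NotationChart}.
Since $\Lambda=\Gamma\cap(\PP^N\times z)$, the bundle $\mcN|_\Lambda$ surjects onto the conormal bundle of $\Lambda$ in $\PP^N$. We obtain an exact sequence of vector bundles
$$
0\to\mcE\to\mcN|_\Lambda\to\mcO_\Lambda(-1)^{N-f}\to0 .
$$
As $H^{i-1}(\mcO_\Lambda(-i))=0$ for $1\leq i\leq f$, the bundle $\mcE$ is $1$-regular. Therefore, $\bigwedge^j\mcE$ is $j$-regular for all $j\geq 0$, that is,
\begin{equation}\label{EqWedge}
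H^{i+j}\big(\Lambda,{\textstyle\bigwedge^j}\mcE\otimes\mcO(l)\big)=0\qquad\text{whenever } i+j\geq1\text{ and }l\geq-i.
\end{equation}

Next, we have the excess intersection formula
\begin{equation}\label{EqExcess}
\Tor^B_j(\mcO_U,\kk)\cong{\textstyle\bigwedge^j}\mcE ,
\end{equation}
where $\kk=B/(t_1,\ldots,t_m)$.
Indeed, at a point of $\Lambda$ the ideal of $U$ in $\PP^N\times\Spec B$ is generated by a regular sequence $g_1,\ldots,g_m$, and the left-hand side is the Koszul homology of the restrictions $\overline{g}_i$ to $\PP^N\times z$.
These generate the ideal of $\Lambda$. After an invertible change of the $g_i$, the first $N-f$ restrictions form a regular sequence and the others are zero.
It follows that the natural maps $\Tor_1\to\mcE$ and $\bigwedge^j\Tor_1\to\Tor_j$ are isomorphisms.

Let $M_l$ be a finite \v{C}ech complex computing the cohomology of $\mcO_U(l)$. Its cohomology modules are finitely generated over $B$.
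By \eqref{EqExcess}, there is a spectral sequence
$$
H^{i+j}\big(\Lambda,{\textstyle\bigwedge^j}\mcE\otimes\mcO(l)\big)\ \Longrightarrow\ H^i(M_l\otimes^{\mathbf{L}}_B\kk).
$$
By \eqref{EqWedge}, we have $H^i(M_l\otimes^{\mathbf{L}}_B\kk)=0$ for $i\geq\max(1,-l)$.
Moreover, $H^0(M_0\otimes^{\mathbf{L}}_B\kk)$ embeds in $H^0(\mcO_\Lambda)=\kk$, so it is spanned by the class of $1$.

For a bounded complex with finitely generated cohomology over a Noetherian local ring, the degree of the top nonzero cohomology is unchanged by derived tensor product with the residue field, by Nakayama's lemma.
We apply this to the localizations at $z$ of $M_{-i}$, for $i\geq1$, and of the cone of $B\to M_0$.
Since $z$ is arbitrary, we find that
$$
R^i\pi_*\mcO_\Gamma(-i,0)=0\ \text{ for all } i\geq1,\qquad\text{and}\qquad \mcO_{\PP^m}\to\pi_*\mcO_\Gamma\ \text{ is surjective}.
$$

Now let $k\gg0$. By (B3) and Serre vanishing, for $1\leq i\leq N$ we have
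$$
H^i(\PP^N,\mcI^k(ek-i))=H^i(\Gamma,\mcO(-i,k))=H^0\big(\PP^m,R^i\pi_*\mcO_\Gamma(-i,0)\otimes\mcO(k)\big)=0,
$$
so $\mcI^k$ is $ek$-regular.
Similarly, $\kk[T_0,\ldots,T_m]_k$ surjects onto $H^0(\Gamma,\mcO(0,k))=H^0(\mcI^k(ek))$, so this space equals $(I^k)_{ek}$.
The ideal $\bigoplus_{l\geq ek}H^0(\mcI^k(l))$ has a linear resolution and is generated in degree $ek$. Hence, it is $I^k$.
\end{proof}

\section{Centralizers in the homotopy Lie algebra}\label{SectionLie}

In this section and the next one, we assume $e=2$.
Our goal here is to translate the linear steps in the resolution of $I$ into two properties of the minimal model.
We call a variable in $Y_j$ {\bf linear} if its internal degree is $j+1$.

\begin{lemma}\label{LemmaLinearVariables}
If $I$ is linear for $p$ steps, then all variables in $Y_1,\ldots,Y_{p+1}$ are linear.
If $I$ has a linear resolution, then $A$ is Koszul. If $A$ is Koszul, then all variables are linear.
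\end{lemma}
\begin{proof}
The graded form of Serre's inequality \cite[Proposition 3.3.2]{Avramov} bounds the series $\sum\dim\Tor^A_i(\kk,\kk)_w\,s^wt^i$, coefficient by coefficient, by
$$
\frac{(1+st)^{N+1}}{1-\sum_{i,w}\dim\Tor^S_i(I,\kk)_w\,s^wt^{i+2}}.
$$
If $I$ is linear for $p$ steps, it follows that $\Tor^A_i(\kk,\kk)$ is concentrated in degree $i$ for $i\leq p+2$. Now apply (M1).
\end{proof}

Let $W\subseteq\kk[Y]$ be the span of the linear variables, and let $W_w$ be its part of internal degree $w$.
Define the {\bf excess} of a monomial as its internal degree minus its homological degree.
By (M1), all variables have positive excess, and $W$ is the part of $\kk[Y]$ of excess $1$.
The differential raises the excess by $1$ and maps variables into $(Y)^2$, so $\partial W\subseteq W\cdot W$.
We can therefore define linear maps
$$
\theta:W_{w+2}\to W_w,\qquad\theta(y)=\iota(\partial y),
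$$
where $\iota$ is the partial derivative with respect to the exterior variable $y_0$.

\begin{prop}\label{PropCentralizer}
Assume that $I$ is linear for $p\geq1$ steps.
Then $\theta(W_4)$ is the span of $y_1,\ldots,y_m$, and $\theta(W_{w+2})=W_w$ for $3\leq w\leq p+1$.
\end{prop}

\begin{proof}
The DG subalgebra $\kk[W]$ has a quadratic differential.
Hence, it is the Chevalley--Eilenberg cochain complex of a graded Lie superalgebra $\mfg=\bigoplus_{w\geq2}\mfg_w$, where $\mfg_w=W_w^*$ has the parity of $w$ and the bracket is dual to $\partial$.
This is the linear part of the homotopy Lie algebra of $A$ in degrees at least two, cf. \cite[Section 10]{Avramov}.
Let $\lambda\in\mfg_2$ be the functional with $\lambda(y_0)=1$ and $\lambda(y_i)=0$ for $i\geq1$.
Up to sign, $\theta$ is the transpose of $[\lambda,-]:\mfg_w\to\mfg_{w+2}$.
Thus, we must show that every element of $\mfg_w$ commuting with $\lambda$, where $w\leq p+1$, is a multiple of $\lambda$.

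We claim that $H^2(\mfg,\kk)$ vanishes in internal degrees $w\leq p+3$.
A class in degree $w$ is represented by a cycle in $W\cdot W$ of homological degree $w-2$.
Its class in the homology of $\kk[Y]$ lies in
$$
\Tor^S_{w-2}(A,\kk)_w=\Tor^S_{w-3}(I,\kk)_w=0 .
$$
So the cycle is the boundary of an element of excess $1$, that is, of an element of $W$. This proves the claim.

Write $\mfg=\mathfrak{f}/\mathfrak{r}$, where $\mathfrak{f}$ is the free Lie superalgebra on a minimal homogeneous generating set of $\mfg$.
Since $\mfg_2$ is the lowest component of $\mfg$, we can take $\lambda$ to be one of the generators.
The space $H^2(\mfg,\kk)$ is the graded dual of $\mathfrak{r}/[\mathfrak{f},\mathfrak{r}]$.
By the claim, $\mathfrak{r}_w=0$ for $w\leq p+3$, so it suffices to compute the centralizer of $\lambda$ in $\mathfrak{f}$.

The enveloping algebra of $\mathfrak{f}$ is a free associative algebra in which $\lambda$ is an even letter.
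An element commuting with a letter is a polynomial in that letter.
By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak{f}\cap\kk[\lambda]=\kk\lambda$.
\end{proof}

\section{The conormal bundle of the blowup}\label{SectionConormal}

The purpose of this section is to prove the following theorem, and to show that it is sharp.

\begin{thm}\label{TheoremPowers}
Let $I$ be an lci ideal of quadrics that is linear for $p\geq1$ steps.
If all fibers of $\pi$ have dimension at most $p$, then $I^k$ has a linear resolution for all $k\gg0$.
\end{thm}

\subsection{A resolution with two strands}
We use Notation \ref{NotationChart}, and we set $t_0=1$.
Let $K=C\oplus C\varepsilon$ be the Koszul complex of $q_0$ over $C$. Thus, $\varepsilon$ has homological degree $1$ and internal degree $2$, and $\partial\varepsilon=q_0$.
Since $C$ is a domain, $K$ resolves $C/q_0C$, which is the homogeneous coordinate ring of $E\cap U$.
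Define a homomorphism of $S$-algebras
$$
\varphi:S[Y]\to K,\qquad\varphi(y_i)=t_i\varepsilon,\qquad\varphi(Y_j)=0\ \text{ for }j\geq2.
$$
We check that $\varphi$ commutes with the differentials.
On $Y_1$, this is the identity $q_i=t_iq_0$.
If $y\in Y_2$, then $\partial y=\sum a_iy_i$ with $\sum a_iq_i=0$, so $\varphi(\partial y)=(\sum a_it_i)\varepsilon=0$.
If $y\in Y_j$ with $j\geq3$, then $\varphi(\partial y)\in K_{j-1}=0$.

The complex $K\otimes_{S[Y]}\Omega$ contains $K\,dy_0$ as a subcomplex. We set
$$
\bfG=\big((K\otimes_{S[Y]}\Omega)/K\,dy_0\big)(2).
$$
It is a complex of graded free $C$-modules.
A basis of $\bfG_j$ consists of the elements $dy$ with $y\in Y_{j+1}$ and the elements $\varepsilon\,dy$ with $y\in Y_j$, where $y\neq y_0$ in both cases.

\begin{prop}\label{PropResolution}
The sheafification of $\cdots\to\bfG_3\to\bfG_2\to\bfG_1$ is a resolution of $\mcN|_U$.
\end{prop}

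\begin{proof}
Tensoring with $\Omega$ preserves quasi-isomorphisms, and the composition $S[Y]\to K\to C/q_0C$ factors through $A$.
Hence, $K\otimes_{S[Y]}\Omega$ is quasi-isomorphic to $(C/q_0C)\otimes_A\bfL$.
By (M2), $\bfL$ sheafifies to a locally free resolution of a locally free sheaf on $X$, so it remains exact when pulled back to $E\cap U$.
Therefore, $K\otimes_{S[Y]}\Omega$ sheafifies to a resolution of $\rho^*(\mcI/\mcI^2)$ on $U$.

Next, we claim that there is an exact sequence of sheaves on $U$
\begin{equation}\label{EqEuler}
0\to\mcO_{E\cap U}\xrightarrow{\ q_0\ }\rho^*(\mcI/\mcI^2)(2)\xrightarrow{\ g\,\mapsto\,d(g/q_0)\ }\Omega_{U/\PP^N}\to0 .
\end{equation}
All three terms vanish off $E$.
Consider a point of $E\cap U$ lying over $x\in X$, and trivialize $\mcO(1)$ near $x$.
Since $q_0$ generates $\mcI\mcO_U$, it does not belong to $\mm_x\mcI_x$. So it is the first element $f_0$ of a regular sequence $f_0,\ldots,f_c$ generating $\mcI_x$.
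By (B2), $\Omega_{U/\PP^N}$ is locally free over $\mcO_{E}$ with basis $du_1,\ldots,du_c$, where $u_i=f_i/f_0$.
The middle term of \eqref{EqEuler} is locally free over $\mcO_E$ with basis $f_0,\ldots,f_c$, and the second map sends $f_0$ to $0$ and $f_i$ to $du_i$. This proves the claim.

The inclusion of $K\,dy_0$ induces the first map of \eqref{EqEuler}.
It follows that $\bfG$ sheafifies to a resolution of $\Omega_{U/\PP^N}$, whose augmentation sends the basis $dy_1,\ldots,dy_m$ of $\bfG_0$ to $dt_1,\ldots,dt_m$.
Finally, consider the conormal sequence
$$
\mcN|_U\to\bigoplus_{i=1}^m\mcO_U\,dt_i\to\Omega_{U/\PP^N}\to0 .
$$
The first map is an isomorphism off $E$. It is injective, because $\mcN$ is locally free and $U$ is integral.
Thus, $\mcN|_U$ is the kernel of the augmentation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremPowers}]
By Theorem \ref{TheoremCriterion}, it suffices to show that $\mcN|_\Lambda$ is $1$-regular.
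Let $R$ be the homogeneous coordinate ring of $\Lambda$. It is a polynomial ring, and it is a quotient of $C/(t_1,\ldots,t_m)$.
Let $\bfH=R\otimes_C\bfG_{\geq1}$.
By Proposition \ref{PropResolution}, and because $\mcN$ is locally free, $\bfH$ sheafifies to a resolution of $\mcN|_\Lambda$.

Let $1\leq j\leq p$.
By Lemma \ref{LemmaLinearVariables}, the basis elements $dy$ of $\bfH_j$ have degree $j$, and the basis elements $\varepsilon\,dy$ have degree $j+1$.
We now compute the differential of $\kk\otimes_R\bfH$.
Modulo $\mm$ and $t_1,\ldots,t_m$, the map $\varphi$ sends $y_0$ to $\varepsilon$ and all other variables to $0$.
For $y\in W_{j+3}$, the element $\partial y$ of $\kk[Y]$ is quadratic, so the Leibniz rule gives
$$
\partial(dy)=\pm\,\varepsilon\,d\theta(y)\qquad\text{in }\ \kk\otimes_R\bfH_j .
$$
By Proposition \ref{PropCentralizer} with $w=j+1$, every basis element of $\kk\otimes_R\bfH_j$ of degree $j+1$ is a boundary.
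Hence, $H_j(\kk\otimes_R\bfH)$ is concentrated in degree $j$.

The complex $\bfH$ is the direct sum of a split exact complex and a minimal one.
The minimal summand yields a resolution
$$
\cdots\to\mathcal{H}_2\to\mathcal{H}_1\to\mcN|_\Lambda\to0
$$
in which $\mathcal{H}_j$ is a direct sum of copies of $\mcO_\Lambda(-j)$ for $j\leq p$.
For all $i,j\geq1$ we have $H^{i+j-1}(\mathcal{H}_j(1-i))=0$.
For $j\leq p$, this holds because $H^r(\mcO_\Lambda(-r))=0$ for $r\geq1$. For $j>p$, it holds because $i+j-1>p\geq f$.
Chasing through the resolution, we conclude that $H^i(\mcN|_\Lambda(1-i))=0$ for all $i\geq1$.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ExampleSharp}
Let $d\geq1$ and $S=\kk[x_0,\ldots,x_d,v_0,\ldots,v_d]$. Set
$$
q=x_0^2+\cdots+x_d^2\qquad\text{and}\qquad J=(q)+(v_0,\ldots,v_d)\,\mm .
$$
The ideal $J$ is the truncation in degrees $\geq2$ of the $2$-regular ideal $(q,v_0,\ldots,v_d)$, so it has a linear resolution.
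Let $\tau:J_2\to\kk$ send a quadric to the sum of the coefficients of $x_0v_0,\ldots,x_dv_d$, and let $I$ be generated by $\ker\tau$. Explicitly,
$$
I=(q)+(v_0,\ldots,v_d)^2+(x_iv_j\mid i\neq j)+(x_iv_i-x_0v_0\mid 1\leq i\leq d).
$$
We have $\mm\,x_0v_0\subseteq I$; the only case that is not immediate is $x_0^2v_0=x_0(x_0v_0-x_1v_1)+x_1(x_0v_1)$.
Therefore, there is an exact sequence
$$
0\to I\to J\xrightarrow{\ \tau\ }\kk(-2)\to0 .
$$
In particular, $I$ defines a smooth quadric in $\PP^d$, and $\dim S/I=d$.

\emph{The ideal $I$ is linear for $d-1$ steps.}
By the long exact sequence, it suffices to show that $\Tor^S_a(J,\kk)\to\Tor^S_a(\kk(-2),\kk)=\bigwedge^aS_1$ is surjective for $a\leq d$.
Let $\omega$ be an exterior product of $a\leq d$ variables, and choose $x_i$ that does not occur in it.
Let $\delta$ be the Koszul differential.
Then $v_i\,\delta(x_i\wedge\omega)$ is a cycle in $J_2\otimes\bigwedge^aS_1$, and $\tau$ maps it to $\omega$.

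\emph{No power of $I$ has a linear resolution.}
The ideal $I$ is homogeneous with respect to the degree in the variables $v_i$.
The part of $(I^k)_{2k}$ of $v$-degree $1$ consists of the products $q^{k-1}b$, where $b$ is bilinear and $\tau(b)=0$.
Thus, $q^{k-1}x_0v_0$ is an element of degree $2k$ in $I^k:\mm$ that does not lie in $I^k$. Hence, $\reg I^k\geq2k+1$ for all $k\geq1$.

By \cite{Blum}, none of the algebras $\mcR(I^k)$ is Koszul.
\end{example}

\section{Koszulness}\label{SectionKoszul}

We return to generators of an arbitrary degree $e$. The following converse to Blum's theorem is an application of the Veronese techniques of \cite{ABH,CHTV}.

\begin{prop}\label{PropKoszul}
If $I^k$ has a linear resolution for all $k\geq k_0$, then $\mcR(I^a)$ and $\mcF(I^a)$ are Koszul for all $a\gg0$.
\end{prop}

\begin{proof}
Let $P=\kk[T_0,\ldots,T_m]$, and consider the finitely generated graded $P$-modules
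\begin{equation}\label{EqCycles}
Z_v=\Tor^S_v(\mcR(I),\kk)_{(v,*)}=\bigoplus_{k\geq0}\Tor^S_v(I^k,\kk)_{ek+v}.
\end{equation}
Only finitely many of them are nonzero.
Let $a\geq k_0$ be a positive integer that is at least as large as every shift in their minimal free resolutions over $P$.

For $0\leq b\leq a$, the Veronese module $P(-b)^{(a)}$ is generated in degree $0$ or in degree $1$, and it has a linear resolution over $P^{(a)}$ by Lemma \ref{LemmaKoszulFacts} (1).
Since the Veronese functor is exact, $\Tor_u^{P^{(a)}}(Z_v^{(a)},\kk)$ vanishes in degrees greater than $u+1$.

All powers of $I^a$ have linear resolutions, so $\Tor^S_v(\mcR(I^a),\kk)=Z_v^{(a)}$, placed in $x$-degree $v$.
The spectral sequence
$$
\Tor_u^{P^{(a)}}\big(Z_v^{(a)},\kk\big)\ \Longrightarrow\ \Tor_{u+v}^{S\otimes P^{(a)}}\big(\mcR(I^a),\kk\big)
$$
shows that the right-hand side vanishes in total degrees greater than $u+v+1$.
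By Lemma \ref{LemmaKoszulFacts} (2), $\mcR(I^a)$ is Koszul.
The same lemma applies to the quotient $\mcF(I^a)=Z_0^{(a)}$ of $P^{(a)}$.
\end{proof}

\section{Cohen-Macaulayness and proofs of the main theorems}\label{SectionCM}

We begin by expressing the local cohomology of the blowup algebras in terms of $\Gamma$; compare \cite{Hyry}.

\begin{lemma}\label{LemmaLocalCohomology}
Let $I$ be lci, and let $J=I^a$. Assume that all powers of $J$ have linear resolutions. Then:
\begin{enumerate}
\item for $l,k\geq0$ we have $H^0(\Gamma,\mcO(l,ak))=\mcR(J)_{(l,k)}$ and $H^i(\Gamma,\mcO(l,ak))=0$ for $i\geq1$;
\item $\mcR(J)$ is Cohen-Macaulay if $H^i(\Gamma,\mcO(l,ak))=0$ for all $l,k<0$ and $i<N$;
\item $\mcF(J)$ is Cohen-Macaulay if $H^i(\Gamma,\mcO(0,ak))=0$ for all $k<0$ and $i<\ell(I)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $H^i_\mm(J^k)$ vanish in degrees $\geq eak$, so (1) follows from (B3).

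Let $\check{C}_x$ and $\check{C}_T$ be the non-augmented \v{C}ech complexes of $\mcR=\mcR(J)$ on its generators of bidegrees $(1,0)$ and $(0,1)$, respectively.
The local cohomology of $\mcR$ at its homogeneous maximal ideal $\mathfrak{M}$ is the cohomology of the total complex
$$
\mcR\to\check{C}_x\oplus\check{C}_T\to\check{C}_x\otimes_\mcR\check{C}_T .
$$
Fix a bidegree $(l,k)$. The last term computes the cohomology of $\mcO_\Gamma(l,ak)$.
The complex $\check{C}_x$ is zero if $k<0$, and it maps quasi-isomorphically to the last term if $k\geq0$, by (B3).
The complex $\check{C}_T$ is zero if $l<0$, and it maps quasi-isomorphically to the last term if $l\geq0$.
Indeed, (1) for $k\gg0$ says that the sheaf of the $\mcF(J)$-module $\mcR_{(l,*)}$ is $\mathbf{R}\pi_*\mcO_\Gamma(l,0)$.
If $l,k\geq0$, then $\mcR$ also maps quasi-isomorphically to the last term, by (1).

Therefore, the total complex is exact unless $l,k<0$, and in that case
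$$
H^{i+2}_{\mathfrak{M}}(\mcR)_{(l,k)}=H^i(\Gamma,\mcO(l,ak))\qquad\text{for all } i.
$$
Since $\dim\mcR=N+2$, this proves (2).

The local cohomology of $\mcF(J)$ is computed by $\mcR\to\check{C}_T$ in bidegrees $(0,*)$.
By the above, it vanishes in degrees $k\geq0$, and for $k<0$ the module of index $i+1$ equals $H^i(\Gamma,\mcO(0,ak))$ in degree $k$.
Since $\dim\mcF(J)=\ell(I)$, this proves (3).
\end{proof}

\begin{prop}\label{PropRational}
Assume that $X$ is smooth and that all powers of $J=I^a$ have linear resolutions.
Then $\mcR(J)$ and $\mcF(J)$ have rational singularities.
\end{prop}

\begin{proof}
The variety $\Gamma$ is smooth, and so is the total space $V$ of the bundle $\mcO(-1,0)\oplus\mcO(0,-a)$ over $\Gamma$.
The natural map $V\to\Spec\mcR(J)$ is proper and birational.
By Lemma \ref{LemmaLocalCohomology} (1), we have $H^0(V,\mcO_V)=\mcR(J)$ and $H^i(V,\mcO_V)=0$ for $i\geq1$.
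Thus, $\mcR(J)$ has rational singularities. So does its direct summand $\mcF(J)$, by Boutot's theorem \cite{Boutot}.
\end{proof}

When $X$ is singular, $\Gamma$ need not be normal. In this case, we obtain the vanishing required by Lemma \ref{LemmaLocalCohomology} from duality.

\begin{prop}\label{PropCM}
Let $I$ be lci, with $X$ of pure codimension $c+1$ and $\ell(I)\leq ec+1$.
Assume that $I^k$ has a linear resolution for all $k\geq k_0\geq 1$.
Then $\mcR(I^a)$ and $\mcF(I^a)$ are Cohen-Macaulay for all $a\geq k_0+c$. If $k_0=1$, this holds for all $a\geq1$.
\end{prop}

\begin{proof}
Write $\ell=\ell(I)$. We first show that
\begin{equation}\label{EqDepth}
H^j(\PP^N,\mcI^k(s))=0\qquad\text{for }k\geq k_0,\quad 1\leq j\leq N-\ell,\quad s\in\mathbb{Z}.
\end{equation}
The module $Z_v$ of \eqref{EqCycles} consists of the Koszul cycles in $\bigwedge^vS_1\otimes\mcF(I)$, so it is torsion-free over the domain $\mcF(I)$.
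Let $Q$ be the fraction field of $\mcF(I)$.
The part of $\Tor_v^S(\mcR(I),\kk)$ outside $x$-degree $v$ lies in $T$-degrees less than $k_0$, so it vanishes after tensoring with $Q$.
Taking $v=1$, we see that $\mcR(I)\otimes_{\mcF(I)}Q$ is a quotient of $Q[x_0,\ldots,x_N]$ by linear forms.
It has dimension $N+2-\ell$, so there are $\ell-1$ independent such forms.
Thus, $Z_v\otimes Q=0$, and hence $Z_v=0$, for $v\geq\ell$.
For $k\geq k_0$, it follows that $I^k$ has projective dimension at most $\ell-1$, and depth at least $N+2-\ell$. This gives \eqref{EqDepth}.

We now verify the conditions of Lemma \ref{LemmaLocalCohomology}. Let $k<0$ and $l\leq0$.
By (B4) and Serre duality, $H^i(\Gamma,\mcO(l,ak))$ is dual to $H^j(\Gamma,\mcO(l',k'))$, where
$$
j=N-i,\qquad l'=ec-N-1-l,\qquad k'=-ak-c>-c.
$$
We must show that this group vanishes if $l<0$ and $j\geq1$, and if $l=0$ and $j\geq N+2-\ell$.
Note that $j\geq1$ in the second case too.

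Suppose that $k'\leq0$. By (B4), the group is $H^j(\PP^N,\mcO(l'+ek'))$. It vanishes because $l'+ek'=-N-1-l-eak\geq-N$.

Suppose that $k'>0$. Then $k'\geq k_0$ by the assumption on $a$, and the group is $H^j(\PP^N,\mcI^{k'}(ek'+l'))$ by (B3).
Since $I^{k'}$ has a linear resolution, it vanishes if $l'\geq-j$.
If $l<0$, we may assume that $j\geq N+1-\ell$ by \eqref{EqDepth}, and then $l'\geq ec-N\geq\ell-1-N\geq-j$.
If $l=0$, then $l'=ec-N-1\geq\ell-2-N\geq-j$.
\end{proof}

We can now assemble the proofs of the results in the Introduction.

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Let $p=\max(1,\dim S/I)$.
By Lemma \ref{LemmaFibers}, the fibers of $\pi$ have dimension at most $p$, so (1) follows from Theorem \ref{TheoremPowers}.
Statements (2), (3) and (4) follow from (1) by Propositions \ref{PropKoszul}, \ref{PropRational} and \ref{PropCM}; in the last one, $ec+1=2h-1$.
The final statement is Example \ref{ExampleSharp}.
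\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremLinear}]
Assume that $A$ is Koszul.
By Lemma \ref{LemmaLinearVariables}, $\bfL_i$ is a direct sum of copies of $A(-2-i)$.
Hence, the $i$-th term of the symmetric power complex $\Sym^k\bfL$ is a direct sum of copies of $A(-2k-i)$, and its regularity over $S$ is at most $2k+i+\reg A$.

In characteristic zero, symmetric powers preserve homotopy equivalences.
By (M2), the homology of $\Sym^k\bfL$ has finite length in positive homological degrees, and $H_0(\Sym^k\bfL)=\Sym^k_A(I/I^2)$.
It follows that $H^r_\mm(\Sym^k_A(I/I^2))$ is filtered by subquotients of the modules $H^{r+i}_\mm((\Sym^k\bfL)_i)$.
Therefore, $\reg\Sym^k_A(I/I^2)\leq2k+\reg A$.

Since $I$ is lci, $I^k/I^{k+1}$ is a quotient of $\Sym^k_A(I/I^2)$ by a module of finite length, so it satisfies the same bound. Thus,
$$
\reg I^{k+1}\leq\max\big(\reg I^k,\ 2k+\reg A+1\big)=\max\big(\reg I^k,\ 2k+\reg I\big),
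$$
and the first statement follows by induction on $k$.

If $I$ has a linear resolution, then $A$ is Koszul by Lemma \ref{LemmaLinearVariables}, so $\reg I^k=2k$ for all $k\geq 1$.
Now apply Propositions \ref{PropRational} and \ref{PropCM}, the latter with $k_0=1$.
\end{proof}

We record a geometric form of our results. If a variety satisfies $N_{p+1}$, then its ideal is generated by quadrics and is linear for $p$ steps.

\begin{cor}\label{CorollaryVarieties}
Let $X\subsetneq\PP^N$ be a smooth nondegenerate variety of dimension $n$, with ideal $I$.
Assume that $X$ satisfies $N_{n+2}$, or that it satisfies $N_2$ and contains no lines or conics.
Then, for all $k\gg0$, the ideal $I^k$ has a linear resolution, and $\mcR(I^k)$ and $\mcF(I^k)$ are Koszul algebras with rational singularities.
In particular, the closure of the image of the rational map given by the quadrics through $X$ has rational singularities.
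\end{cor}

\begin{proof}
The first case is contained in Theorem \ref{TheoremMain}.
By Lemma \ref{LemmaFibers}, a plane in a fiber of $\pi$ either lies in $X$ or meets $X$ in a possibly degenerate conic.
Hence, in the second case all fibers have dimension at most $1$.
Apply Theorem \ref{TheoremPowers} with $p=1$, and then Propositions \ref{PropKoszul} and \ref{PropRational}.
\end{proof}

For instance, the corollary applies to every sufficiently positive embedding of a smooth variety \cite{EinLazarsfeld}, and to every abelian variety embedded by the fifth or a higher power of an ample line bundle \cite{Pareschi}.

\begin{remark}\label{RemarkDeterminantal}
Let $I$ be the ideal of $2\times2$ minors of a $2\times(h+1)$ matrix of linear forms, and assume that it has codimension $h$.
After discarding variables, the entries generate $\mm$.
At each point of $X$ some entry is then a unit, so $\mcI$ is locally generated by $h$ elements and $I$ is lci.
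The Eagon--Northcott complex is a linear resolution of $I$.
Moreover, $\mcF(I)$ is a quotient of the Pl\"ucker ring of $\mathrm{Gr}(2,h+1)$, so $\ell(I)\leq2h-1$.
Thus, Theorem \ref{TheoremLinear} recovers the Cohen-Macaulayness of $\mcR(I)$ and $\mcF(I)$, proved in \cite{RS} over any field, in characteristic zero.
\end{remark}

\section{Questions}

We close with three problems that our methods leave open.

The exponent in Theorem \ref{TheoremMain} comes from Serre vanishing, and the proof gives no useful bound for it.
When $\dim S/I=0$ and $I$ is linear for $p$ steps, every $k\geq N/p$ satisfies (1), by \cite{Yang}.

\begin{question}
Under the hypotheses of Theorem \ref{TheoremMain}, does $I^k$ have a linear resolution for all $k\geq N$, whatever the dimension of $S/I$?
\end{question}

The assumption $e=2$ enters Theorem \ref{TheoremMain} only through Sections \ref{SectionLie} and \ref{SectionConormal}.
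If $I$ is linearly presented, then $\mcN|_\Lambda(1)$ is globally generated by (B1), so the hypothesis of Theorem \ref{TheoremCriterion} holds in any degree when the fibers have dimension at most $1$.
For larger fibers and $e\geq3$ the argument breaks down, because the minimal model has nonlinear variables even when $I$ has a linear resolution.

\begin{question}
Does Theorem \ref{TheoremMain} (1) hold for lci ideals generated in a degree $e\geq3$, whatever the dimension of $S/I$?
\end{question}

Finally, a positive answer to the next question would extend the Koszul statement of \cite{RS} beyond determinantal ideals.

\begin{question}
Let $I$ be an lci ideal of quadrics with a linear resolution. Are $\mcR(I)$ and $\mcF(I)$ Koszul?
\end{question}

\end{document}
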